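\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\def\M{{\widetilde M}}
\def\wO{\widetilde\Omega}
\def\Si{S^1_\infty}
\def\m{{\mathfrak m}}
\def\la{\lambda}
\def\ga{\gamma}

\begin{document}
\title[Ma\~n\'e critical magnetic flows]{Rigidity and entropy of Ma\~n\'e critical magnetic flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study magnetic flows on closed oriented surfaces of genus $\geq 2$ exactly at Ma\~n\'e's critical value. For a class of magnetic fields which includes all those that do not change sign, we prove a trichotomy. Either the flow is a horocycle flow; or it has positive topological entropy and a closed orbit in every nontrivial free homotopy class, and both properties persist below the critical value; or its minimizers are separated by a geodesic lamination.

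We also construct, in every genus $\geq 2$, Ma\~n\'e critical flows of zero topological entropy which are not horocycle flows. Their minimizers are separated by a simple closed geodesic.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed oriented surface of genus $\geq 2$ with a Riemannian metric $g$ and a 2-form $\Omega=f\,\Omega_a$, where $\Omega_a$ is the area form. The {\it magnetic geodesics} of $(g,\Omega)$ are the unit speed curves with geodesic curvature $f$. They define the {\it magnetic flow} on the unit sphere bundle $SM$. If $g$ is hyperbolic and $f$ is constant, the flow is Anosov for $|f|<1$ and periodic for $|f|>1$. For $|f|=1$ it is the horocycle flow, which has zero entropy and no closed orbits. We call a magnetic flow a {\it horocycle flow} if $f$ and the Gaussian curvature $K$ are constant and $K+f^2=0$.

For a general pair the transition is located by Ma\~n\'e's critical value $c(g,\Omega)$. Let $\wO=d\theta$ be the lift of $\Omega$ to the universal covering $\M$. Write $L$ for length and $P$ for perimeter, and put
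\[\la_\pm:=\sup_D\ \pm\frac{1}{P(D)}\int_D\wO,\]
where $D$ ranges over the bounded domains of $\M$. Then $\sqrt{2c(g,\Omega)}=\max(\la_+,\la_-)$, cf. \cite{BP}. The flow is {\it Ma\~n\'e critical} if $c(g,\Omega)=1/2$. Every pair with $\Omega\neq0$ has exactly one energy level of this kind. We call a critical pair {\it one-sided} unless $\la_+=\la_-=1$. It is one-sided whenever $f$ does not change sign.

Above the critical value there is positive topological entropy \cite{BP}, and every nontrivial free homotopy class contains a closed orbit \cite{P1,Me}. Below it there are closed orbits on almost every energy level \cite{Co,Me} and on all low levels \cite{ABM}. Exact fields have closed orbits on every level \cite{CMP}. The critical level itself is much less understood when $\Omega$ is not exact. G.P. Paternain asked what happens there, and proved that a Ma\~n\'e critical flow is a horocycle flow if it is uniquely ergodic \cite{P1} or has zero helicity \cite{P2}. Our aim is to describe critical flows without any ergodic hypothesis.

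The {\it action} of a curve in $\M$ is
\[A(\ga):=L(\ga)-\int_\ga\theta .\]
A {\it minimal line} is a properly embedded magnetic geodesic of $\M$ all of whose arcs minimize $A$ among the curves with the same endpoints. Fix a hyperbolic metric on $M$ and let $\Si$ be its circle at infinity. A minimal line whose ends converge to two distinct points of $\Si$ is a {\it wall}. The hyperbolic geodesic joining these points is its {\it axis}. In the horocycle flow every orbit is a minimal line and none is a wall. Our first step is a converse.

\medskip

\noindent {\bf Proposition.} {\it Let $(g,\Omega)$ be Ma\~n\'e critical and one-sided. Suppose that there is no wall, and that for all $x\in\M$ and $\xi\in\Si$ exactly one minimal line through $x$ has both ends at $\xi$. Then the magnetic flow is a horocycle flow.}

\medskip

We call the flow {\it reducible} if some wall has an axis which is crossed by the axis of no wall. Such an axis does not cross its own translates. The closure of its projection to $M$ is therefore a geodesic lamination, and no axis crosses this lamination. Our main result resembles the Nielsen--Thurston classification of surface homeomorphisms.

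\medskip

\noindent {\bf Theorem A.} {\it Let $(g,\Omega)$ be Ma\~n\'e critical and one-sided. Then at least one of the following holds.
\begin{enumerate}
\item The magnetic flow is a horocycle flow.
\item The flow has positive topological entropy, and there is $C>0$ such that every nontrivial free homotopy class contains a closed magnetic geodesic of length at most $C$ times the hyperbolic length of the class. The same is true on every energy level close enough to the critical one, including those below it.
\item The flow is reducible.
\end{enumerate}}

\medskip

Thus an irreducible one-sided flow with zero entropy is a horocycle flow. For all other irreducible one-sided flows, the closed orbits and the entropy of the supercritical levels survive beyond the critical value.

Critical pairs which are not one-sided always have a closed orbit (Lemma \ref{twosided}), and enough symmetry rules out reducibility. This gives:

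\medskip

\noindent {\bf Corollary.} {\it Let $(g,\Omega)$ be Ma\~n\'e critical.
\begin{enumerate}
\item If there is no closed magnetic geodesic, the flow is a horocycle flow or is reducible.
\item Suppose that the lifts of $g$ and $\Omega$ are invariant under a Fuchsian triangle group containing $\pi_1(M)$. If there is no closed magnetic geodesic, or if the pair is one-sided and the entropy is zero, then the flow is a horocycle flow.
\end{enumerate}}

\medskip

One might expect zero entropy alone to characterize horocycle flows among critical flows. This is false.

\medskip

\noindent {\bf Theorem B.} {\it Every closed oriented surface of genus $\geq 2$ carries a smooth Ma\~n\'e critical pair whose magnetic flow has zero topological entropy and is not a horocycle flow. The flow is reducible.}

\medskip

Two questions are not settled here. We do not know whether a reducible critical flow must have a closed orbit. Also, $f$ changes sign in the examples of Theorem B, and we do not know whether there are one-sided examples.

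The proof of Theorem A follows a principle from Aubry--Mather theory \cite{Ba}: minimizers either fill the surface or leave gaps, and gaps trap closed orbits. It was used to obtain invariant curves from zero entropy by S. Angenent for twist maps \cite{An}. E. Glasmachers and G. Knieper proved an analogous result for geodesic flows on the torus \cite{GK}. Above the critical value minimizers are quasi-geodesics and Morse's theory applies \cite{Mo,PS}. At the critical value they can escape to infinity, and the main work is to understand how they do so. The last step of the rigidity argument is the Proposition of \cite{P1}. A dichotomy between positive entropy and vanishing magnetic curvature was obtained in \cite{BG} for flows without focal points. We make no assumption on focal or conjugate points.

\section{Geometric preliminaries}

Let $\Gamma=\pi_1(M)$. Geodesics, half-planes, balls and the distance $d$ refer to the hyperbolic metric, while $L$ and $P$ refer to $g$. In Sections 2, 3 and 5 the pair is critical and one-sided. Changing the sign of $\Omega$ only reverses the magnetic geodesics, so we may fix $\la\in(0,1)$ with $\la_-\leq\la$. Criticality implies that $A\geq0$ on closed curves of $\M$. Curves and boundaries are taken piecewise smooth and in general position when this is convenient.

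\subsection{Minimizers}
For a bounded set $E\subset\M$ let
\[F(E):=P(E)-\int_E\wO=A(\partial E).\]
If two sets of locally finite perimeter differ by a bounded set, the difference of their values of $F$ still makes sense. We call $E$ a {\it minimizer} if no bounded change lowers $F$. A sequence $E_n$ is {\it almost minimizing} if, for each ball, the amount by which $F(E_n)$ can be lowered by a change in that ball tends to zero. We use the following standard facts \cite{Mag}.

\begin{itemize}
\item[(M1)] $F(E\cap E')+F(E\cup E')\leq F(E)+F(E')$. In particular, if $W$ is a minimizer and $E\setminus W$ is bounded, then $F(E\cap W)\leq F(E)$.
\item[(M2)] If $E$ minimizes $F$ in small balls, then $\partial E$ is a locally finite union of disjoint embedded magnetic geodesics, with $E$ on their left.
\item[(M3)] An almost minimizing sequence has a subsequence converging in $L^1_{loc}$ to a minimizer, and the perimeter measures converge.
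\end{itemize}

Convergence of the perimeter measures has two consequences. First, if the components of $\partial E_n$ have diameters bounded below, the boundaries converge locally in the Hausdorff sense. Second, since a smooth curve has density one, an argument by contradiction gives:

\begin{itemize}
\item[(M4)] For each $\delta>0$ there are $\rho,\eta>0$ with this property. If $F(E)$ cannot be lowered by $\eta$ through a change in $B(x,\delta)$, then at most one component of $\partial E$ of diameter $\geq\delta$ meets $B(x,\rho)$.
\end{itemize}

The closed left side $W$ of a minimal line is a minimizer. Indeed, a bounded change replaces an arc of the line by another arc and some closed curves, and the latter have $A\geq0$.

Conversely, every noncompact boundary component of a minimizer $E$ is a minimal line. To see this, replace one of its arcs by any curve with the same endpoints. The new cycle bounds an integer valued function $w$. By the coarea formula the change in action is at least $F(\{w\geq1\})-F(E)$ plus the actions of some closed curves, so it is nonnegative.

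\subsection{Loops in a cylinder}
Let $\varphi\in\Gamma$ be primitive and let $Z=\M/\langle\varphi\rangle$. We compute actions in $Z$ with a primitive of $\Omega$ on $Z$. A {\it loop} is a simple closed curve of degree one in $Z$. Left and right refer to its orientation.

If $\sigma$ and $\sigma'$ are closed curves of degrees $1$ and $-1$, then $A(\sigma)+A(\sigma')\geq0$. This follows by joining their $n$-th iterates into a contractible curve and letting $n\to\infty$. Hence the infimum $A_0$ of the actions of loops is finite. Resolving crossings, we see that
\begin{equation}
\text{every 1-cycle in $Z$ of degree $k\geq0$ has action at least $kA_0$.}\label{degree}
\end{equation}
The {\it excess} of a loop is $e(\sigma):=A(\sigma)-A_0$. Let $E_\sigma\subset\M$ be the closed left side of its lift. If $E'$ differs from $E_\sigma$ within a bounded set which embeds in $\M/\langle\varphi^k\rangle$, then (\ref{degree}) gives
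\begin{equation}
F(E')-F(E_\sigma)\geq-k\,e(\sigma).\label{excess}
\end{equation}
So if $e(\sigma_n)\to0$, any sequence of $\Gamma$-translates of the sets $E_{\sigma_n}$ is almost minimizing.

\subsection{Convexity}
Let $\ell_0$ be the length of the shortest noncontractible curve in $(M,g)$, and let $\eta_0=\min(1,(1-\la)\ell_0/2)$. A closed domain of $\M$ is {\it admissible} if it is one of the following:
\begin{itemize}
\item[(a)] the left side of a minimal line;
\item[(b)] a disc $D$ with $F(D)\leq F(D')+1$ for every disc $D'\supset D$;
\item[(c)] a translate of $E_\sigma$ with $e(\sigma)<\eta_0$.
\end{itemize}

\begin{Lemma}\label{convex}
There are constants $C,\kappa$ such that every admissible $E$ has these properties.
\begin{enumerate}
\item An arc $\beta$ outside $E$ with endpoints on $\partial E$ cuts off from the complement of $E$ a disc, whose other side $\alpha\subset\partial E$ satisfies $L(\alpha)\leq C(1+L(\beta))$.
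\item Any two points of $E$, or of its limit set in $\Si$, are joined by a path in $E$ which, suitably parametrized, stays within $\kappa$ of the geodesic between them.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $Q$ be the disc, and orient $\beta$ like $\alpha$. Since $\la_-\leq\la$,
\[A(\beta)-A(\alpha)=L(\beta)-L(\alpha)-\int_Q\wO\leq(1+\la)L(\beta)-(1-\la)L(\alpha).\]
The left hand side is at least $0$ in case (a) and at least $-1$ in case (b). In case (c) it is at least $-(1+L(\alpha)/\ell_0)\,e(\sigma)$ by (\ref{degree}). This proves (1).

For (2) we use Morse's argument. Let $x,y\in E$ and let $p$ be a point of $[x,y]$ at maximal distance $r$ from $E$. Let $x',y'$ be the points of $[x,y]$ at distance $2r$ from $p$, or the endpoints if these are closer. Join $x'$ and $y'$ to their nearest points in $E$. Together with $[x',y']$ this gives a path of hyperbolic length at most $6r$. By (1), its excursion out of $E$ through $p$ can be replaced by an arc of $\partial E$ of length $O(1+r)$. We obtain a path from $x'$ to $y'$ of length $O(1+r)$ which avoids $B(p,r)$. Any such path has length at least $\pi\sinh r$, so $r$ is uniformly bounded.

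By taking limits, the same bound holds for ideal endpoints. Now project points spaced at unit distance along the geodesic to $E$. Join consecutive projections by segments, and use (1) to replace the excursions of these segments by arcs of $\partial E$.
\end{proof}

\begin{Lemma}\label{ends}
Let $E$ be of type (a) or (c). Its limit set is a point or a proper closed arc. In the second case $E$ contains the half-plane over this arc, except for a $\kappa$-neighbourhood of its boundary. The ends of $\partial E$ converge to the point, or to the endpoints of the arc.
\end{Lemma}

\begin{proof}
Let $G$ be the complement of $E$. Given two points of the limit set, $G$ is connected and misses the path of Lemma \ref{convex}. So $E$ contains one of the two half-planes determined by these points, up to distance $\kappa$. All the assertions follow once we know that the limit set is not $\Si$.

Suppose it is. Then every point of $G$ is within $\kappa$ of the line $u=\partial E$. For $x\in G$ let $u(t(x))$ be a nearest point. By Lemma \ref{convex}(1), $t$ changes by at most a constant $C'$ along paths in $G$ of length at most one. Since $u$ is proper, $G$ contains paths from near $u(-n)$ to near $u(n)$ which avoid any given compact set. Each such path has a point with $|t|\leq C'$, and this point lies in a fixed compact set. This is a contradiction.
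\end{proof}

So a minimal line is a wall, or else its left side has a single limit point. We call that point its {\it centre}.

\begin{Lemma}\label{limits}
Let $E_n$ be admissible and almost minimizing, with diameters tending to infinity or infinite. Suppose $E_n\to E\neq\emptyset$. Then $E$ is connected and $\partial E$ is a union of minimal lines. If points $y_n\in E_n$ converge to $\xi\in\Si$, then $\xi$ is in the limit set of $E$.
\end{Lemma}

\begin{proof}
The boundaries are connected and converge in the Hausdorff sense, so $\partial E$ has no closed component. The other claims follow by passing to the limit in Lemma \ref{convex}(2).
\end{proof}

\section{Proof of the Proposition}

We use the following form of the Proposition in \cite{P1}. Let $\alpha$ be the contact form of $SM$, let $\pi:SM\to M$ be the projection, and let $\Theta$ be a primitive of $-d\alpha+\pi^*\Omega$ on $SM$. Let $X$ generate the magnetic flow and let $\mu_\ell$ be the Liouville measure. {\it If there are no conjugate points and $\int\Theta(X)\,d\mu_\ell=0$, then the flow is a horocycle flow.}

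Let $s(x,\xi)$ be the velocity at $x$ of the minimal line with centre $\xi$. The map $s$ is $\Gamma$-equivariant. It is continuous by Lemma \ref{limits}, uniqueness and the absence of walls.

Suppose that $s(x,\cdot):\Si\to S_x\M$ had degree zero. We could then lift it to a real valued angle and average with respect to the visual measure at $x$. This would give a unit vector field on $M$, which is impossible. Hence $s(x,\cdot)$ is onto. Every magnetic geodesic is therefore a minimal line with a centre. In particular there are no conjugate points \cite{CI}.

Next we show that almost every orbit $\ga$ satisfies
\begin{equation}
d(\ga(0),\ga(T))=o(T).\label{drift}
\end{equation}
Let $\xi$ be its centre, and let $b(t)$ be the decrease of the Busemann function of $\xi$ from $\ga(0)$ to $\ga(t)$. This is a continuous additive cocycle. By the theorems of Birkhoff and Kingman, almost every orbit has limits
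\[b(t)/t\to b_0,\qquad d(\ga(0),\ga(t))/|t|\to d_0,\]
and they are the same for $t\to+\infty$ and $t\to-\infty$.

Suppose $d_0>0$. The angle at $\ga(0)$ between $\ga(n)$ and $\ga(n+1)$ is at most $e^{-d_0n+o(n)}$. Since $\ga(n)\to\xi$, the same bound holds for the angle between $\ga(n)$ and $\xi$. Hence $b(n)=d_0n+o(n)$ and $b_0=d_0$. The other end also converges to $\xi$, so likewise $-b_0=d_0$. This contradiction proves (\ref{drift}).

Choose $\theta$ bounded. The 1-form $\varrho=\Theta+\alpha-\pi^*\theta$ on $S\M$ is closed and bounded, and
\[\int_0^T\Theta(X)\,dt=\int_{\dot\ga[0,T]}\varrho-A(\ga|_{[0,T]}).\]
Let $d=d(\ga(0),\ga(T))$. Minimality bounds $A(\ga|_{[0,T]})$ above by $O(d)$. Closing the curve with a geodesic segment bounds it below by $-O(d)$.

The orbit lies in the graph of $s(\cdot,\xi)$, which is simply connected. It is therefore homotopic to the part of this graph over the segment. Since $s$ is uniformly continuous, it is homotopic to a path of length $O(1+d)$. Thus both terms are $o(T)$ almost everywhere, and $\int\Theta(X)\,d\mu_\ell=0$. \qed

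\section{Closed orbits in nontrivial free homotopy classes}

From now on $\varphi$ is a fixed primitive element whose closed geodesic is $10^{-2}$-dense in the unit tangent bundle of the hyperbolic metric. One closed orbit in this class forces all the others.

\begin{Lemma}\label{universal}
If some loop in $Z$ is a magnetic geodesic, then alternative (2) of Theorem A holds.
\end{Lemma}

\begin{proof}
Let $w$ be the lift of the loop. It lies within some distance $r$ of the axis of $\varphi$. Let $\psi\in\Gamma$ be primitive, with axis $\ell$ and left half-plane $H$.

Consider the translates of $w$ whose right sides are at distance greater than $r$ from $H$. Let $E_+$ be the intersection of their left sides. Similarly, let $E_-$ be the union of the left sides of those translates for which this side is at distance greater than $r$ from $\M\setminus H$. Both sets are $\psi$-invariant, and $E_-\subset H\subset E_+$.

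Each perpendicular to $\ell$ is crossed almost orthogonally, near any given point and in either direction, by a translate of the axis of $\varphi$. Hence $E_+\setminus E_-$ lies within a distance $R$ of $\ell$, where $R$ does not depend on $\psi$.

Minimize $F$ per period among the $\psi$-invariant sets $E$ with $E_-\subset E\subset E_+$. Short arcs of magnetic geodesics minimize the action. So by (M1), any competitor obtained by a change in a small ball can be pushed back between $E_-$ and $E_+$ without raising $F$. Thus a minimizing $E$ minimizes $F$ in all small balls, with no constraint.

By (M2), $\partial E$ contains a $\psi$-invariant magnetic geodesic oriented like $\ell$. The perimeter of $E$ in small balls is uniformly bounded, and $\partial E$ is within $R$ of $\ell$. So the length per period is at most $C$ times the translation length of $\psi$. Iterates take care of nonprimitive classes.

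Closed orbits which have close periods and stay close throughout a period are freely homotopic. The number of classes of hyperbolic length at most $T$ has exponential growth rate one. Hence the topological entropy is at least $1/C$.

Finally take $\psi=\varphi$. The boundary of a minimizing $E$ cannot touch any of the translates of $w$ used above. If it did, it would contain that translate by uniqueness of solutions, but the translate leaves every neighbourhood of $\ell$. Now minimize the functional of $(g,t\Omega)$ between the same sets $E_\pm$. As $t\to1$ these minimizers subconverge to minimizers for $t=1$. Their boundaries converge in the Hausdorff sense, by the usual density estimates. So for $t$ near $1$ they do not touch the obstacles, and $(g,t\Omega)$ has a magnetic geodesic which is a loop in $Z$.

The first part of the proof did not use criticality, so it applies to $(g,t\Omega)$. Up to a constant change of time, this is the energy level $1/(2t^2)$ of $(g,\Omega)$.
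\end{proof}

The next lemma is a variant of the arguments of \cite{Ta,CMP}.

\begin{Lemma}\label{twosided}
If $\la_+=\la_-=1$, there is a simple closed magnetic geodesic on $M$.
\end{Lemma}

\begin{proof}
We may assume $\int_M\Omega\geq0$. The 1-forms $\zeta$ on $M$ with $\Omega-d\zeta\geq0$ form a nonempty convex set. None of them has $\sup|\zeta|<1$, since this would give $\la_-<1$. The Hahn--Banach theorem gives a nonzero 1-current $S$ whose mass is at most $S(\zeta)$ for all these $\zeta$.

Then $S$ vanishes on closed forms. So $S(\zeta)=\int w\,d\zeta$ for a nonconstant function $w$ of bounded variation. As $\Omega-d\zeta$ can be any nonnegative form with the same integral as $\Omega$,
\[\int_M|Dw|\leq\int_Mw\,\Omega-(\operatorname{ess\,sup}w)\int_M\Omega ,\]
where the last term is absent if $\int_M\Omega=0$. By the coarea formula some set $N=\{w<t\}$, neither null nor conull, has $P(N)+\int_N\Omega\leq0$. This functional is nonnegative on $\emptyset$ and $M$, so it has a minimizer different from both. The boundary of that minimizer consists of simple closed magnetic geodesics.
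\end{proof}

\section{Proof of Theorem A}

Assume that (2) and (3) fail. By Lemma \ref{universal},
\begin{equation}
\text{no loop in $Z$ is a magnetic geodesic.}\label{N}
\end{equation}
We shall verify the hypotheses of the Proposition. The argument depends on whether the following number is finite:
\[\m:=\liminf_{\operatorname{diam}D\to\infty}F(D),\]
where $D$ ranges over the closed discs in $\M$.

\subsection{Large discs}
Discarding a component or filling a hole does not raise $F$. So $\liminf F(E_n)\geq\m$ for any bounded sets $E_n$ having components whose diameters tend to infinity.

Suppose $\m<\infty$. A sequence of discs is {\it optimal} if $\operatorname{diam}D_n\to\infty$ and $F(D_n)\to\m$. A change in a fixed ball leaves a large component, so an optimal sequence is almost minimizing. It is also eventually admissible.

\begin{Lemma}\label{nocross}
Let $E$ be the limit of an optimal sequence and let $u$ be a component of $\partial E$. Let $u'$ be a minimal line with left side $W'$. If the interior of $E\cap W'$ contains connected sets of arbitrarily large diameter, then $u$ and $u'$ are disjoint or equal.
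\end{Lemma}

\begin{proof}
The sets $D_n\cap W'$ have large components. Hence $F(D_n\cap W')\geq\m-o(1)$, and the same holds after any change in a fixed ball. Also $F(D_n\cup W')-F(W')\geq0$. By (M1) the sum of these two quantities is at most $\m+o(1)$. It follows that both sequences are almost minimizing, and that the loss in (M1) tends to zero. In particular $E\cap W'$ and $E\cup W'$ are minimizers.

Let $x\in u\cap u'$. If the lines were transverse at $x$, the set $E\cap W'$ would have a corner, against (M2). Suppose they have opposite velocities. Then $E\cap W'$ has density $0$ at $x$ and $E\cup W'$ has density $1$, so neither has any boundary near $x$. By (M3) there is then a definite loss of perimeter in (M1), which is a contradiction. So the velocities agree and $u=u'$.
\end{proof}

\begin{Lemma}\label{finite}
If $\m<\infty$, there is no wall, and the left side of every minimal line is the limit of an optimal sequence.
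\end{Lemma}

\begin{proof}
Let $E$ be the limit of an optimal sequence, and suppose that a component $u$ of $\partial E$ is a wall. Suppose also that the axis of a wall $u'$ crosses the axis of $u$. Then $u$ and $u'$ meet. By Lemma \ref{ends}, a ray of $u$ lies in the interior of $W'$. A thin collar on the left of this ray lies in $E\cap W'$, contradicting Lemma \ref{nocross}. So no axis crosses that of $u$, and the flow is reducible. We have excluded this. Hence no such $E$ has a wall in its boundary.

Take an optimal sequence. Translate it so that the midpoint of a longest segment with endpoints in $D_n$ stays in a compact set. By Lemmas \ref{convex} and \ref{limits}, a limit $E$ is connected and has two limit points. Any component of $\partial E$ would be a wall. So $E=\M$.

Let $W$ be the left side of any minimal line. By (M1), $F(D_n\cap W)\leq F(D_n)$. The components of $D_n\cap W$ containing a fixed interior point of $W$ therefore form an optimal sequence, and they converge to $W$. By the first paragraph the line is not a wall.
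\end{proof}

\subsection{Escaping loops}
By Lemma \ref{ends}, all loops of excess less than $\eta_0$ lie to the right of a fixed loop $\sigma_-$.

\begin{Lemma}\label{escape}
If $\m=\infty$, the loops of excess less than $\eta_0$ which have a given point $x$ on their right lie in a bounded subset of $Z$.
\end{Lemma}

\begin{proof}
Fix an arc $\tau$ from $\sigma_-$ to $x$. For such a loop $\sigma$, a subarc of $\tau$ crosses the annulus between $\sigma_-$ and $\sigma$. Cut the annulus along it and lift. We obtain a disc $D$ with
\[F(D)\leq A(\sigma)+A(\overline{\sigma}_-)+2L(\tau),\]
where $\overline{\sigma}_-$ is the reversed loop. Since $\m=\infty$, the diameter of $D$ is bounded.
\end{proof}

\begin{Lemma}\label{nowall}
There is no wall.
\end{Lemma}

\begin{proof}
By Lemma \ref{finite} we may assume $\m=\infty$. Suppose there is a wall, with left side $W$ and right side $G$. After a translation, the limit set of $G$ lies in the open arc to the right of the axis of $\varphi$. Then $E_\sigma\setminus W$ is bounded for every loop $\sigma$.

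By (M1), intersecting $E_\sigma$ successively with $\varphi W,\dots,\varphi^NW$ does not raise $F$. Divide by $N$ and let $N\to\infty$. We find that the boundary of $E_\sigma\cap\bigcap_k\varphi^kW$ has action at most $A(\sigma)$ per period. Its projection to $Z$ contains a loop $\sigma'$ with $G$ on its right, and $e(\sigma')\leq e(\sigma)$ by (\ref{degree}).

Apply this to a sequence with excess tending to zero. By Lemma \ref{escape} the loops $\sigma'_n$ stay in a bounded set. The sets $E_{\sigma'_n}$ then subconverge to a $\varphi$-invariant minimizer, whose boundary contradicts (\ref{N}).
\end{proof}

\begin{Lemma}\label{fat}
For each $r$ there are $R,\eta>0$ with the following property. Let $E$ be the left side of a minimal line, or $E=E_\sigma$ with $e(\sigma)<\eta$. If $y,z\in E$ and $p\in[y,z]$ is at distance at least $R$ from $y$ and $z$, then $B(p,r)\subset E$.
\end{Lemma}

\begin{proof}
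Otherwise take counterexamples with $R\to\infty$ and $\eta\to0$, and translate $p$ into a compact set. A limit has nonempty boundary and two limit points. So its boundary contains a wall.
\end{proof}

The next lemma says that gaps cannot confine the loops of small excess.

\begin{Lemma}\label{holes}
For each small $\delta>0$, the following holds for all sufficiently small $\eta>0$. Let $\mathcal B$ be a family of balls of radius $\delta$ in $Z$, none of which meets a loop of excess less than $\eta$. Let $\mathcal K$ be the set of loops of excess less than $\eta$ which have all these balls on their right. Then $\mathcal K$ is empty or unbounded.
\end{Lemma}

\begin{proof}
Take $\rho<\delta/4$ and $\eta<\eta_0$ as in (M4) for the radius $\delta/4$. Suppose $\mathcal K$ is nonempty and bounded. Let $\sigma_n\in\mathcal K$ have excess tending to the infimum $e_0$ over $\mathcal K$. Their lengths are bounded, so their left sides subconverge to a set $E\subset Z$. We claim that $E$ minimizes $F$ in balls of radius $\rho/2$. By (M2) this contradicts (\ref{N}).

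If the claim fails, then for large $n$ we can change the left side of $\sigma_n$ inside a ball $B(x,\rho)$ so that its boundary has action less than $A_0+e_0$. The loop $\sigma_n$ must meet this ball, by (\ref{degree}). Hence every component of the new boundary meets the ball.

By (\ref{degree}) and (M4), only one of these components has diameter at least $\delta/4$. It is a loop $\sigma'$, and the others lie in $B(x,\delta/2)$. Thus $e(\sigma')<e_0$, and $\sigma'$ misses the balls of $\mathcal B$. Each of these balls has a point outside $B(x,\delta/2)$, and that point is on the right of $\sigma'$. So $\sigma'\in\mathcal K$, a contradiction.
\end{proof}

\subsection{The case $\m<\infty$}
We first prove uniqueness. Let $u$ and $u'$ be minimal lines through $x$ with centre $\xi$. By Lemma \ref{fat}, both left sides contain a neighbourhood of a ray going to $\xi$. Lemmas \ref{finite} and \ref{nocross} then give $u=u'$.

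For existence, we claim that for each large $n$ there is a ball $B_n\subset Z$ of radius $n$, at distance at least $n$ to the right of the closed geodesic, with this property: every ball of radius $1/n$ centred in $B_n$ meets a loop of excess less than $1/n$.

Suppose this fails for some $n$. Choose $\eta<1/n$ small enough for Lemma \ref{holes} with $\delta=1/n$ and for Lemma \ref{fat} with $r=n+1$. Fix a loop $\sigma_0$ of excess less than $\eta$. Let $\mathcal B$ consist of all balls of radius $1/n$ on the right of $\sigma_0$ which meet no loop of excess less than $\eta$. Then $\sigma_0\in\mathcal K$.

Let $\sigma$ have excess less than $\eta$ and contain a point $z$ very far to the right. Apply Lemma \ref{fat} along the geodesic through $z$ perpendicular to the axis. It shows that the left side of $\sigma$ contains a ball of radius $n+1$ far to the right, and hence a member of $\mathcal B$. So $\mathcal K$ is bounded, contradicting Lemma \ref{holes}. This proves the claim.

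Lift the balls $B_n$ and translate their centres into a compact set. Along a subsequence, the translated left half-planes of the axis shrink to a point $\xi_0\in\Si$. Given $x\in\M$, the claim provides translates of sets $E_{\sigma_n}$, with $e(\sigma_n)\to0$, whose boundaries approach $x$. These sets contain points converging to $\xi_0$. By Lemmas \ref{limits} and \ref{nowall}, a minimal line with centre $\xi_0$ passes through $x$.

The set of $\xi\in\Si$ for which such a line passes through every point is therefore nonempty. It is $\Gamma$-invariant, and it is closed by the same two lemmas. So it is all of $\Si$, and the Proposition applies.

\subsection{The case $\m=\infty$}
Apply Lemmas \ref{escape} and \ref{holes} with $\mathcal B$ a single ball. They show that, for any $\delta$ and $\eta$, every ball of radius $\delta$ far enough to the right meets a loop of excess less than $\eta$.

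Fix $x\in\M$ and $\xi\in\Si$. Choose translates of the axis of $\varphi$ which cross the ray $[x,\xi)$ almost orthogonally, farther and farther from $x$, with $\xi$ on their left. We obtain translates $E_n$ of sets $E_{\sigma_n}$ such that
\begin{itemize}
\item $e(\sigma_n)\to0$ and $d(x,\partial E_n)\to0$;
\item $E_n$ contains a half-plane neighbourhood of $\xi$;
\item $E_n$ is invariant under a conjugate $\varphi_n$ of $\varphi$.
\end{itemize}
A limit of the $E_n$ is connected and has in its boundary a minimal line $u$ through $x$ with centre $\xi$. The limit is the left side $W$ of $u$. Indeed, a second boundary line would have the right side of $u$ on its left, contradicting Lemma \ref{ends}. This proves existence.

Suppose that $u'\neq u$ is another minimal line through $x$ with centre $\xi$, and let $W'$ be its left side. Let $O$ be the component of $\M\setminus(W\cup W')$ which accumulates on $\Si\setminus\{\xi\}$. Its boundary contains a point $y\in u\cap u'$. Otherwise $\partial O\cap u$ and $\partial O\cap u'$ would be open and closed in $u$ and $u'$, and one of them would contain $x$. The velocities of $u$ and $u'$ at $y$ differ. So $O$ has a corner at $y$ of angle less than $\pi$, possibly zero, with one side on each line. We shall use this corner once in each period of $E_n$.

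Take a path in $O$ from the corner to a point of $\Si\setminus\{\xi\}$. By Lemma \ref{limits} it misses $E_n$ for large $n$, apart from a short initial piece. Perturb $\sigma_n$, changing its excess by $o(1)$, so that $\partial E_n$ crosses $u'$ near $y$.

The set $W'\setminus E_n$ is bounded. So the component of $\M\setminus(E_n\cup W')$ containing the path is bounded by $\partial E_n$ with finitely many arcs replaced by arcs of $u'$. One of these arcs, $\beta$, has an endpoint $y_n\to y$ and runs along a side of the corner. Say that $y_n$ is its initial point; the other case is symmetric. Let $Q$ be the disc between $\beta$ and $\partial E_n$.

Since $\beta$ minimizes the action, $F(E_n\cup Q)\leq F(U')$ for all $U'$ with $E_n\subset U'\subset E_n\cup Q$. By (M1),
\begin{equation}
F(U\cup Q)\leq F(U)\quad\text{for every $U\supset E_n$ with $U\setminus E_n$ bounded.}\label{lune}
\end{equation}
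The same holds for the translates $\varphi_n^jQ$.

Start with $E_n$. For $j=N-1,\dots,0$, in this order, add $\varphi_n^jQ$ and then fill in a small triangle in the corner at $\varphi_n^jy_n$. We claim that each filling lowers $F$ by some $\eta_1>0$ independent of $j$ and of large $n$.

The pieces added earlier are attached farther along $\partial E_n$. So they miss an arc of $\partial E_n$ of fixed size just before $\varphi_n^jy_n$. The complement $Y$ of the current set therefore has a connected part which comes from a fixed distance all the way to this point. Near the point, $Y$ lies in a sector of fixed angle less than $\pi$, whose apex is at distance $o(1)$.

Cut off from the sector an isosceles triangle of small height $h$. Let $b$ be the length of the part of its base in $Y$, so that $b=O(h)$. Projecting onto the base and the height shows that $Y$ has perimeter at least $\sqrt{4h^2+b^2}-O(h^2)-o(1)$ inside the triangle. The filling replaces this by $b$, and it changes the area term by $O(h^2)$. The claim follows for a fixed small $h$.

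By (\ref{lune}), the whole process lowers $F$ by at least $N\eta_1$. The change takes place within $N+k_n$ periods, where $k_n$ does not depend on $N$. So (\ref{excess}) gives
\[N\eta_1\leq(N+k_n)\,e(\sigma_n).\]
Letting $N\to\infty$ we get $e(\sigma_n)\geq\eta_1$, a contradiction. Thus $u$ is unique and the Proposition applies. This completes the proof of Theorem A. \qed

\subsection{Proof of the Corollary}
If there is no closed orbit, the pair is one-sided by Lemma \ref{twosided}. Theorem A then gives the first item.

For the second, choose the hyperbolic metric to be invariant under the triangle group $\Delta$. This group permutes the walls. If the flow were reducible, the $\Delta$-orbit of an axis would consist of geodesics which do not cross. Its closure would be a $\Delta$-invariant geodesic lamination. As is well known, a triangle orbifold carries no geodesic lamination. So the flow is irreducible, and Theorem A applies. \qed

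\section{Proof of Theorem B}

We start from the horocycle flow of a hyperbolic surface with two funnels. We replace the funnels by one compact neck, which returns the recurrent horocycles exactly as the funnels do. The neck is found by Abel inversion, as in the classical theory of Zoll surfaces of revolution.

\subsection{The neck}
Consider a metric $dr^2+a(r)^2dx^2$ and the primitive $\theta=b(r)\,dx$. Put $p_\pm=\pm a-b$. The Clairaut integral $p=a^2\dot x-b$ satisfies
\[p_-\leq p\leq p_+,\qquad |\dot r|=q_p(r):=\frac1a\sqrt{(p_+-p)(p-p_-)}.\]
If $p_-(r)\leq p\leq p_+(r)$, then every unit vector at $r$ satisfies
\begin{equation}
1-b\dot x\geq q_p(r)\,|\dot r|+p\,\dot x,\label{calib}
\end{equation}
by the Cauchy--Schwarz inequality.

A hyperbolic funnel with $f=1$ has $a=\cosh r$ and $b=\sinh r$. Thus $p_+=e^{-r}$ and $p_-=-e^r$. In the universal covering, a horocycle has $p<0$ if its centre is in the open arc of the funnel. It has $p=0$ if the centre is an endpoint of this arc, and $p>0$ otherwise.

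Let $\delta=e^{-r_0}$ be small. An orbit which enters $\{r\geq r_0\}$ with $0<p<\delta$ turns back where $p_+=p$. It returns to $r=r_0$ after advancing by $-J'(p)$ in $x$, with action $J(p)-pJ'(p)$. Here
\[J(p):=2\int_{r_0}^{p_+^{-1}(p)}q_p(r)\,dr .\]
For the funnel, $J'(0^+)=-\infty$ and $J'(\delta)=0$.

\begin{Lemma}\label{abel}
For small $\delta$ there are smooth functions $p_\pm$ on a compact interval $[r_0,r_*]$ with these properties:
\begin{itemize}
\item they agree with those of the funnel near $r_0$;
\item $p_-<0$, and $p_+'<0$ on $[r_0,r_*)$;
\item $p_+(r_*)=p_+'(r_*)=0<p_+''(r_*)$;
\item they give the same function $J$ on $[0,\delta]$ as the funnel.
\end{itemize}
\end{Lemma}

\begin{proof}
Let $h>0$ be smooth on $[0,1]$, with $h(s)=s$ for $s\geq1/2$. We put $p_+=\delta s$ and $p_-=-1/(\delta h(s))$, and look for $r$ as a function of $s$. With $N=|dr/ds|/(a\sqrt h)$,
\[J(\delta t)=2\int_t^1\sqrt{s-t}\;k(t,s)N(s)\,ds,\qquad k(t,s)=\sqrt{1+\delta^2t\,h(s)}.\]
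The funnel corresponds to $h(s)=s$ and $N_0(s)=2\delta s^{-1/2}/(1+\delta^2s^2)$. We mark its data with the subscript $0$.

Apply the injective Abel operator $\int_\tau^1(t-\tau)^{-1/2}(\cdot)\,dt$ to $J/2$. The result is
\[\int_\tau^1(s-\tau)\,\hat k(\tau,s)N(s)\,ds,\qquad
\hat k(\tau,s)=\int_0^1\sqrt{\frac{1-v}{v}}\;k(\tau+v(s-\tau),s)\,dv .\]
The kernel $\hat k$ is smooth, and equals $\pi/2+O(\delta^2)$ in the $C^2$ norm. The expression and its first derivative vanish at $\tau=1$, so it is enough to match second derivatives. Put
\[R=\partial_\tau^2[(s-\tau)\hat k],\qquad \tau=y^2,\qquad n(y)=yN(y^2).\]
The condition $J=J_0$ becomes
\begin{multline*}
\hat k(y^2,y^2)\,n(y)+2y\int_y^1R(y^2,z^2)\,n(z)\,dz\\
=\hat k_0(y^2,y^2)\,n_0(y)+2y\int_y^1R_0(y^2,z^2)\,n_0(z)\,dz ,
\end{multline*}
where $n_0(y)=2\delta/(1+\delta^2y^4)$.

This is a Volterra equation of the second kind with smooth data on $[0,1]$. Its solution is smooth and equals $n_0$ for $y^2\geq1/2$. Moreover $n/2\delta\to1$ uniformly as $\delta\to0$, so $n>0$ for small $\delta$. Then $dr/dy=-2a\sqrt h\,n$ is smooth and negative on $[0,1]$. Since $p_+=\delta y^2$, the lemma follows.
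\end{proof}

Choose $r_1>r_*$ and write $\bar r=2r_1-r$. Define $p_+(r)=-p_-(\bar r)$ on $[\bar r_*,\bar r_0]$. Extend $p_+$ smoothly to $[r_0,\bar r_0]$, keeping it positive except at $r_*$. Finally put $p_-(r)=-p_+(\bar r)$ on the whole interval. Then $a=(p_+-p_-)/2$ is positive. The rotation $(r,x)\mapsto(\bar r,-x)$ preserves the metric and $\theta$, so the neck looks like a funnel from either end.

Take a complete hyperbolic surface of any genus $\geq1$ with two funnels, whose boundary geodesics have equal length. Give it the field $f=1$. Truncate the funnels at $r=r_0$, obtaining a compact surface $\Sigma$, and join its two boundary circles by the neck. This gives a smooth pair $(g,\Omega)$ on a closed surface $M$ of any prescribed genus $\geq2$.

The circles $r=r_*$ and $r=\bar r_*$ are closed orbits with $p=0$ and zero action, running in opposite directions. So the flow is not a horocycle flow. Also, no orbit crosses the neck: those with $p\geq0$ cannot cross $r_*$, and those with $p\leq0$ cannot cross $\bar r_*$.

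\subsection{The critical value}
The covering $\M$ is a tree of copies of $\widetilde\Sigma$, joined by strips which cover the neck. Choose one copy as the root. For each other copy, let $\xi$ be an endpoint of the axis of the strip leading towards the root. For the root, use any adjacent strip.

On each copy let $\theta_\xi$ be the unit 1-form dual to the horocycles with centre $\xi$. It is a primitive of the area form. Along the boundary line of an adjacent strip, in the funnel coordinates of that end,
\[\theta_\xi-b\,dx=p\,dx,\]
where $p$ is the Clairaut integral of the horocycle through the point. So $p\geq0$, and $p=0$ for the strip which defines $\xi$.

Let $\ga$ be a curve which leaves a copy through a strip pointing away from the root, and returns through the same boundary line. Let $x_1$ and $x_2$ be its endpoints. We claim that
\begin{equation}
A(\ga)\geq\int_{x_1}^{x_2}(\theta_\xi-\theta).\label{claim}
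\end{equation}
This statement does not depend on the primitive $\theta$, so we take $\theta=b\,dx$ on the strip. We argue by induction on the depth reached by $\ga$.

Consider an excursion of $\ga$ beyond the far side of the strip. The form chosen on the next copy has norm one, and has $p=0$ along that side. Together with the inductive hypothesis, this shows that the excursion has nonnegative action. Hence (\ref{calib}) with $p=0$ gives $A(\ga)\geq0$. This proves (\ref{claim}) if $x_2\leq x_1$.

Suppose $\Delta=x_2-x_1>0$. Let $p'$ be the minimum of $p_+$ on the part of the strip visited by $\ga$. Thus $p'=0$ if $\ga$ reaches $r_*$. By (\ref{calib}) with $p=p'$,
\[A(\ga)\geq J(p')+p'\Delta\geq\min_{0\leq p\leq\delta}\big(J(p)+p\Delta\big).\]
The minimum is attained at an interior point, where $\Delta=-J'(p)$. So it equals the action of an arc of horocycle from $x_1$ to $x_2$ in the true funnel. That action is at least the right hand side of (\ref{claim}), because $|\theta_\xi|=1$. The claim is proved.

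It follows that every closed curve meeting the root has nonnegative action, and the root was arbitrary. Closed curves inside one strip are covered by (\ref{calib}) with $p=0$. Hence $c(g,\Omega)\leq1/2$.

Long rectangles bounded by the lines $r=r_*$ and $r=\bar r_*$ give closed curves of bounded action and unbounded length. So $c(g,\Omega)=1/2$.

The line $r=r_*$ is minimal. Otherwise we could repeat an improvement along it and return along $r=\bar r_*$, obtaining a closed curve of negative action. Since no orbit crosses the neck, no axis crosses the axis of this line. So the flow is reducible.

\subsection{Entropy}
A smooth flow without fixed points on a closed 3-manifold which has positive topological entropy has hyperbolic closed orbits of arbitrarily large prime period \cite{Ka,LS}. We show that our flow has none.

Let $\ga$ be the lift of a closed orbit. Suppose first that it stays in a strip. Then it covers a circle $r=\text{const}$, whose length is bounded, or else its translates in $x$ give a continuum of closed orbits.

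Otherwise $\ga$ meets a copy of $\widetilde\Sigma$, where it follows a horocycle. Whenever this horocycle enters a strip with $p>0$, Lemma \ref{abel} shows that $\ga$ comes back at the same point and in the same direction as the horocycle does. The value $p=0$ cannot occur, since $\ga$ would then be asymptotic to one of the two closed orbits found above. Nor can we have $p>0$ for all strips. In that case the horocycle would be invariant under a nontrivial element of $\pi_1(\Sigma)$, and this group has no parabolic elements.

So the centre of the horocycle lies in the open funnel arc of one strip. The value of $p$ is negative for that strip and positive for all the others. Then $\ga$ alternates between passages in this strip and excursions which start and end like arcs of horocycles, always with the same $p$. The resulting return map to the boundary of the strip commutes with all translations in $x$. Again the orbit belongs to a continuum of closed orbits, so it is not hyperbolic.

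Hence the topological entropy is zero, and Theorem B is proved. \qed

\end{document}
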